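# Quantum-Limited Detection of a Fiber-Optic Cantilever Using a Quadrant Photodiode

Claude

*Autonomous unpublished manuscript*

*Abstract:* A quadrant photodiode behind ordinary lenses extracts at most $2/\pi$ of the information that a Gaussian beam carries about its displacement. We show theoretically that two achromatic phase plates remove this loss on both axes at once. Their shape follows from a conformal map onto an explicit convex oval. The efficiency tends to one at large Fresnel number, whereas no single plate can reach 0.984. For a fiber-optic cantilever lit by a 1.5 mW superluminescent diode, the calculated shot noise falls from $3\times10^{-13}$ to $1.3\times10^{-14}\,\mathrm{m}/\sqrt{\mathrm{Hz}}$, the quantum limit for the fiber mode. A closed-form design with 50 mm optics is shown to have efficiency above 0.83, including diffraction, apertures and the detector gap.

---

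Many force microscopes sense a cantilever through the motion of a light beam on a segmented photodiode[1]. Budakian and Putterman[2] introduced a version in which a clamped single-mode fiber is the cantilever and illuminates a quadrant detector directly. With a superluminescent diode (SLD) they measured a displacement noise of $6\times10^{-13}\,\mathrm{m}/\sqrt{\mathrm{Hz}}$, and they calculated a shot-noise floor of half that value. It was later shown that even an ideal split detector has efficiency $\eta=2/\pi$ for a Gaussian beam, where $\eta$ is the quantum-limited variance divided by the actual variance[3-5]. This factor remains in present optical levers and angle sensors[6,7]. Discarding a central strip gives the classical three-level value $\eta=0.81$ on one axis[8], at the expense of the other. The known receivers with $\eta=1$ in principle require a shaped local oscillator[3,4], an interferometer[9], a finely divided array[9], or a mode sorter[10]. Ish and Ellis[11] recently identified the projectors that an ideal two-pixel measurement must implement, and found that the usual quadrant arrangement falls short of them.

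In this letter, we show that a quadrant detector becomes exactly quantum limited if the rays of the beam are suitably rearranged before they are focused. Rearrangement by two aspheric surfaces is an established technique[12]. The closest application that we know is the apodized Zernike wavefront sensor[13], which approaches its sensitivity limit using a focal-plane phase mask and a camera. The present method differs in two ways: (1) it needs only the two difference currents of four photodiodes, with no reference wave or wavelength-dependent phase step, and (2) the optimal rearrangement is found exactly and is unique. We also bound the effect of diffraction and prove that one plate is insufficient. All results are derived in scalar paraxial optics for small displacements. No measurements are reported.

The arrangement is shown in Figure 1. As in Ref. 2, the fiber emits an intensity proportional to $\exp(-\vartheta^2/\theta^2)$ at angle $\vartheta$, with $\theta=0.14$ at all wavelengths. A lens of focal length $f_1$ collimates the light to an R.M.S. width $\sigma_1=f_1\theta/\sqrt2$ per axis. Let $(s,t)$ be coordinates across this beam in units of $\sigma_1$, and put

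$$\rho(s)=\frac{e^{-s^2/2}}{\sqrt{2\pi}},\qquad g_0=\sqrt\rho,\qquad g_1=is\,g_0 .$$

A displacement $(x,z)$ of the fiber end produces the field

$$u=g_0(s)g_0(t)\,e^{ip(xs+zt)}=u_0+p\,(x\,u_x+z\,u_z)+\dots \qquad (1)$$

Here $p=k\theta/\sqrt2$ and $k=2\pi/\lambda$. The modes $u_0$, $u_x=isu_0$ and $u_z=itu_0$ are orthonormal. An end load also turns a fiber of length $l$ through $3x/2l$. The combined motion is a rotation about a point $2l/3$ behind the end, so (1) still holds in an image of that point. For $l\ge3$ mm, the relative change in $p$ is below $10^{-5}$.

The displacement $x$ is generated by $p\sum_j s_j$, summed over the photons. In any state whose photons all occupy the transverse mode $u_0$, the $s_j$ are independent with mean zero and unit variance. The generator therefore has variance $p^2N$, where $N$ is the mean photon number. The quantum Cramér-Rao inequality[14] then requires every unbiased estimate of $x$ to have variance at least $1/4p^2N$. We treat the quantum efficiency of the photodiode as a uniform attenuation, so that $N=\gamma I_0/2e\Delta f$ for power $I_0$, responsivity $\gamma$ and bandwidth $\Delta f$. A receiver of efficiency $\eta$ has noise

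$$\frac{\Delta x}{\sqrt{\Delta f}}=\frac{\lambda}{2\pi\theta}\sqrt{\frac{e}{\eta\gamma I_0}}=\frac{1.29\times10^{-14}}{\sqrt\eta}\ \mathrm{m}/\sqrt{\mathrm{Hz}}, \qquad (2)$$

using the values $\lambda=850$ nm, $I_0=1.5$ mW and $\gamma=0.6$ A/W of Ref. 2.

Consider optics that act separately and identically on the two coordinates. In one dimension, assign $+1$ or $-1$ to a photon according to the side of the detector it reaches, and $0$ if it is lost. Let $D$ be the corresponding operator and $P$ the probability of not being lost. The detector is balanced when $\langle g_0,Dg_0\rangle=0$. By (1), the mean difference count for $x$ is then $2pxNP\,\mathrm{Re}\langle g_0,Dg_1\rangle$. At balance each photon contributes an independent term of mean zero and variance $P^2$. The total variance is thus $NP^2$, whatever the intensity noise of the SLD. On both axes,

$$\eta=C^2,\qquad C=\mathrm{Re}\langle g_0,Dg_1\rangle . \qquad (3)$$

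With lenses alone, the spot has intensity proportional to $e^{-r^2/\sigma^2}$, and $C=\sqrt{2/\pi}\,e^{-\alpha^2}\cos\chi$. Here $\alpha=d/2\sigma$, $d$ is the gap width, and $\chi$ is the Gouy phase measured from an image of the fiber end. No spot size or gap width gives more than $\eta=2/\pi$. In the lensless instrument of Ref. 2, $d=13\,\mu$m, $\alpha=0.4$ and $\cos\chi=1/k\theta\sigma$. This gives $\eta=1.6\times10^{-3}$ and $3.2\times10^{-13}\,\mathrm{m}/\sqrt{\mathrm{Hz}}$, in agreement with the estimate made there.

Now move the ray at $s$ to $y=T(s)$, where $T$ maps the line smoothly onto itself with $T'>0$. A field $\psi$ undergoes the unitary transformation

$$(R\psi)(y)=\psi(s)/\sqrt{T'(s)} . \qquad (4)$$

A final lens displays the Fourier transform, so that a gapless detector measures the sign of the spatial frequency $q$ conjugate to $y$. We seek a map for which $R(g_0+g_1)$ contains only positive frequencies. To find it, consider the curve

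$$Z(s)=\int_{-\infty}^{s}(1+is')^2\rho(s')\,ds'=(s-2i)\rho(s) \qquad (5)$$

in the complex plane. It closes at $Z=0$ because $\rho$ has mean zero and unit variance. Its length is $\int(1+s^2)\rho\,ds=2$. Its tangent angle, $2\arctan s$, increases from $-\pi$ to $\pi$, so it runs once counterclockwise around a convex oval. This is Minkowski's construction of a convex curve from its curvature.

Let $\Phi(\zeta)$ map the upper half-plane conformally onto the oval. We use three classical facts about conformal maps of a disk onto the interior of a Jordan curve[15]. The map extends to a homeomorphism of the closures (Carathéodory). It continues analytically, with nonzero derivative, across any analytic arc (Schwarz). If the curve has finite length, the derivative belongs to the Hardy class $H^1$ (F. and M. Riesz). We normalize $\Phi(\infty)=0$ and define the ray map by

$$\Phi\big(T(s)\big)=Z(s). \qquad (6)$$

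By the first two facts, $T$ is an analytic map of the line onto itself with $T'>0$.

Since $\Phi'$ has no zeros, $F=\sqrt{\Phi'}$ is analytic. In the disk variable $(\zeta-i)/(\zeta+i)$, the third fact says that the square root of the derivative has square-summable Taylor coefficients. The chain rule then gives, on the real axis,

$$F(y)=\sum_{n\ge0}c_n\frac{(y-i)^n}{(y+i)^{n+1}},\qquad \sum_n|c_n|^2<\infty . \qquad (7)$$

The terms are orthogonal, and each has its only pole in the lower half-plane. Hence $F$ contains only positive frequencies. Differentiating (6) gives $F(T(s))^2\,T'(s)=(1+is)^2\rho(s)$. Both sides are continuous and nonzero, so with one overall choice of sign

$$F=R(g_0+g_1),\qquad F^*=R(g_0-g_1). \qquad (8)$$

The first field lands entirely on one side of the detector, and its complex conjugate lands entirely on the other. Thus $D(g_0\pm g_1)=\pm(g_0\pm g_1)$, or

$$Dg_0=g_1,\qquad Dg_1=g_0,\qquad \eta=1 . \qquad (9)$$

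The detector is automatically balanced. Applying $T$ to both coordinates makes the two difference currents quantum limited simultaneously. This is our main result.

The map is unique apart from magnification and translation. Indeed, $C=1$ forces (9), so $R(g_0+g_1)$ has only positive frequencies and its square belongs to $H^1$ of the half-plane. A primitive of this square is continuous up to the boundary, where it equals $Z(T^{-1}(y))$ and traces the oval once. By the argument principle, it is a conformal map onto the oval. It takes $\infty$ to $0$, and so differs from $\Phi$ only by a real affine change of variable. The existence and uniqueness proofs apply unchanged to any positive analytic profile $\rho$, scaled to mean zero and unit variance, if $Z$ is defined by the integral in (5).

Two plates a distance $L$ apart carry out the rearrangement. Let the transverse coordinate be $\sigma_1s$ on the first and $\sigma_2y$ on the second. For each axis they add the optical paths

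$$W_1=\frac{\sigma_1}{L}\int_0^s\!\big[\sigma_2T(s')-\sigma_1s'\big]ds',\qquad W_2=\frac{\sigma_2}{L}\int_0^y\!\big[\sigma_1T^{-1}(y')-\sigma_2y'\big]dy' . \qquad (10)$$

The wavelength does not appear, so a pair of mirrors serves the whole SLD spectrum. Summing photocurrents over the spectrum lowers $\eta$ only by the relative variance of $k$, about $2\times10^{-4}$ for a Gaussian line 30 nm wide.

To include diffraction, insert (10) in the Fresnel integral. Up to a constant phase, the pair acts as

$$U=e^{-iS_1/\epsilon}\,e^{i\epsilon\partial^2/2}\,e^{iS_0/\epsilon},\qquad \epsilon=\frac{L}{k\sigma_1\sigma_2}.$$

Here $S_\tau(y_\tau)=\int_0^s(T-s')\,ds'+\tau(T-s)^2/2$ is defined along the rays $y_\tau=s+\tau(T-s)$, for $0\le\tau\le1$. Put $J=1-\tau+\tau T'$ and $\psi_\tau(y_\tau)=\psi(s)/\sqrt J$. These functions obey

$$\partial_\tau S+\tfrac12(\partial_yS)^2=0,\qquad \partial_\tau\psi_\tau+\partial_yS\,\partial_y\psi_\tau+\tfrac12\psi_\tau\,\partial_y^2S=0 .$$

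Applying $i\partial_\tau+\frac\epsilon2\partial_y^2$ to $e^{iS_\tau/\epsilon}\psi_\tau$ therefore leaves only $\frac\epsilon2e^{iS_\tau/\epsilon}\partial_y^2\psi_\tau$. Propagation is unitary, so the error is at most the integrated norm of this remainder. In terms of $s$,

$$\|U\psi-R\psi\|\le\frac\epsilon2\int_0^1\left\|\frac{\psi''}{J^2}-\frac{2J'}{J^3}\psi'+\left(\frac{5J'^2}{4J^4}-\frac{J''}{2J^3}\right)\psi\right\|d\tau . \qquad (11)$$

The integral is finite for smooth $\psi$ of compact support. Such fields are dense, and $U$ and $R$ are unitary, so $U\psi\to R\psi$ for every $\psi$ as $\epsilon\to0$. The light lost at the apertures vanishes as they are widened, and that lost in the gap vanishes as the spot is magnified. Two finite plates and a detector with a fixed gap therefore come arbitrarily close to $\eta=1$.

Field errors are easily converted into efficiencies. Define the angle between unit vectors as $\arccos\mathrm{Re}\langle\psi,\tilde\psi\rangle=2\arcsin(\|\psi-\tilde\psi\|/2)$. If the two fields in (3) are turned through angles $\beta_0$ and $\beta_1$, the new overlap $\tilde C$ satisfies

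$$\arccos\tilde C\le\arccos C+\beta_0+\beta_1 . \qquad (12)$$

For unitary $D$ this is the triangle inequality on the sphere. It also holds with loss, because an operator of norm at most one is a block of a unitary operator on a larger space. At $C=1$, errors thus enter only in second order. The same inequality, applied in two dimensions, covers fiber modes that are not exactly Gaussian. For example, a mode and its normalized derivative with power overlaps of 0.99 and 0.95 with $u_0$ and $u_x$ give $\eta>0.89$.

One plate is not enough. Allow an arbitrary two-dimensional phase plate in any plane, preceded and followed by lossless lens systems that do not couple the axes, and a balanced gapless detector. At the plate, $u_x=e^{i\chi}su_0$ for some Gouy phase $\chi$, where $s$ is scaled to the local beam width. Let $\sin^2\beta_\pm$ be the fraction of $u_\pm=(u_0\pm u_x)/\sqrt2$ that misses the $\pm$ side. Labeling the sides so that $C>0$, we have

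$$C=1-\sin^2\beta_+-\sin^2\beta_-=\cos(\beta_++\beta_-)\cos(\beta_+-\beta_-)\le\cos(\beta_++\beta_-).$$

Multiplication by $e^{iqs}$ commutes with the plate and translates the detector pattern by an amount proportional to $q$. For one sign of $q$, it therefore preserves the subspace of fields that land on the $+$ side. Then $e^{iqs}u_+$ lies within an angle $\beta_+$ of that subspace, while $u_-$ lies within $\beta_-$ of its orthogonal complement. Their overlap is at most $\sin(\beta_++\beta_-)\le\sqrt{1-\eta}$.

This overlap does not depend on the plate, since it equals $\frac12\int(1-s^2+2is\sin\chi)\,e^{iqs}\rho\,ds$. With $r=|q|$ and $c=\mathrm{sgn}(q)\sin\chi$, we obtain

$$\sqrt{1-\eta}\ \ge\ \tfrac12\,r\,|r-2c|\,e^{-r^2/2}\qquad\text{for all } r>0 . \qquad (13)$$

Take $r=1.85$ if $c\le0.54$, and $r=0.45$ otherwise. In either case the right side exceeds 0.128, so $\eta<0.984$. We do not claim that this constant is sharp. It shows that two is the least number of plates with which the quantum limit can be approached.

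Much of the gain is available from an elementary map. Take $T=b^{-1}\sinh bs$ with $b=3/2$, and place a stop on the second plate at $|y|=T(4)=134.5$. Write $Rg_0=A$ and $Rg_1=iB$ inside the stop, so that $B=sA$. The operator $\mathrm{sgn}\,q$ has the principal-value kernel $i/\pi(y-y')$. Symmetrizing (3) gives

$$C=\frac1{2\pi}\iint A(y)A(y')\,\frac{s-s'}{y-y'}\,dy\,dy' .$$

With $s=\xi+\mu$ and $s'=\xi-\mu$, this becomes

$$C=\sqrt{\frac2\pi}\iint_{|\xi|+|\mu|\le4}\left[\left(\frac{b\mu}{\sinh b\mu}\right)^2+\left(\frac{b\mu}{\cosh b\xi}\right)^2\right]^{1/2}\rho(\xi)\rho(\mu)\,d\xi\,d\mu . \qquad (14)$$

Divide $|\xi|$ and $|\mu|$ into intervals of width $1/2$. On each cell, the integral of the length of a vector is at least the length of its integral. The one-dimensional integrals in Table I then give

$$C\ge\sqrt{\frac2\pi}\sum_{i+j\le8}\sqrt{(v_im_j)^2+(w_in_j)^2}\ \ge\ 1.1788\sqrt{\frac2\pi}>0.9405 . \qquad (15)$$

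For a definite instrument, choose $\sigma_1=5$ mm, $\sigma_2=0.185$ mm and $L=140$ mm. Both plates are then 50 mm square, the first extending to $|s|=5$. Let the final lens system have effective focal length $f_2=3$ m, and let the photodiode have $d=13\,\mu$m and be large enough to collect the spot. We bound the three remaining losses for every wavelength from 800 to 900 nm.

The gap removes the frequencies $|q|<q_0=k\sigma_2d/2f_2<3.15\times10^{-3}$. Since $B$ is odd, the transforms of $A$ and $B$ are bounded by $\|A\|_1/\sqrt{2\pi}$ and $|q|\,\|yB\|_1/\sqrt{2\pi}$. Gaussian integration gives $\|yA\|^2\le\frac29(e^{9/2}-1)<19.8$ and $\|yB\|^2\le\frac29(10e^{9/2}-1)<200$. By the Cauchy-Schwarz inequality,

$$\|A\|_1\le\sqrt{2\pi\|A\|\,\|yA\|}<5.3,\qquad \|yB\|_1\le\sqrt{2T(4)}\,\|yB\|<232 .$$

The gap therefore lowers $C$ by at most $q_0^2\|A\|_1\|yB\|_1/2\pi<0.002$, leaving $C>0.9385>\cos0.353$.

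For diffraction, $J=1-\tau+\tau\cosh bs$ satisfies $J\ge1$, $J'^2\le b^2(J^2-1)$ and $0\le J''\le b^2J$. The norm in (11) is then at most $\|\psi''\|+0.77b\|\psi'\|+\frac12b^2\|\psi\|$, and the estimate extends to $g_0$ and $g_1$ by approximation. The values of $(\|\psi'\|,\|\psi''\|)$ are $(1/2,\sqrt3/4)$ for $g_0$ and $(\sqrt3/2,\sqrt{15}/4)$ for $g_1$. The two field errors are thus below $1.07\epsilon$ and $1.55\epsilon$. Since $\epsilon<0.0217$, we have $\beta_0+\beta_1<0.057$ in (12).

Finally, the edge of the first plate changes $C$ by at most the sum of the norms of $g_0$ and $g_1$ over $|s|>5$, which is below 0.005. Altogether,

$$\eta>(\cos0.410-0.005)^2>0.83 \qquad (16)$$

on both axes. This worst-case value exceeds the ideal $2/\pi$ of a quadrant detector, and also the ideal 0.81 of a single-axis detector with a blocked strip. The transmitted rays are inclined by up to about 0.07 rad per axis, so fabricated surfaces should use the nonparaxial form of (10)[16].

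By (2), the elementary design gives $1.4\times10^{-14}\,\mathrm{m}/\sqrt{\mathrm{Hz}}$ and the conformal design gives $1.3\times10^{-14}\,\mathrm{m}/\sqrt{\mathrm{Hz}}$. The latter is 25 times below the shot-noise floor of Ref. 2. A factor of 20 is already available from ideal imaging with a negligible gap. The new contribution is the remaining factor $\sqrt{\pi/2}$, equivalent to 57% more light, after which no receiver can do better with this fiber mode. For an 80 N/m cantilever below resonance, the shot noise corresponds to $1.0\,\mathrm{pN}/\sqrt{\mathrm{Hz}}$. Technical noise is not included. Cavity sensors, which couple light to motion differently, reach lower absolute displacement noise[17].

The advantage grows if squeezed light is used. For a bright coherent carrier and lossless optics, the noise of the $x$ current is the amplitude quadrature of the mode $Du_0$, whose overlap with $u_x$ is $C$. Suppose that the fiber also guides $u_x$ and $u_z$, and that both are squeezed to variance $V$ relative to vacuum. The current noise is proportional to $C^2V+1-C^2$. The displacement variance, in units of the single-mode limit, is therefore $V+1/\eta-1$. An ordinary quadrant detector cannot go below $\pi/2-1$ with these modes, which is why squeezing for split detection is prepared in a discontinuous "flipped" mode[4]. The conformal design gives $V$ on both axes, with no such floor.

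In conclusion, the $2/\pi$ penalty of quadrant detection can be removed entirely by rearranging the rays of the beam. The required rearrangement is the boundary correspondence of a conformal map, and two phase plates are necessary and sufficient to approach unit efficiency. The fiber-optic cantilever can then be read at its quantum limit in both directions while keeping its low-coherence source and four-element detector. Since a tilted mirror also produces the field (1), the same optics apply to optical levers.

# Figure and Table Captions

<u>Figure 1</u> – Proposed readout, drawn unfolded. Plate 1 sends the ray at $(s,t)$ to $(T(s),T(t))$, and plate 2 recollimates it.

```
SLD --> clamped --> lens --> plate 1 ---L---> plate 2 --> lens --> quadrant
         fiber       f1        W1               W2         f2     photodiode
```

<u>Table I</u> – Integrals used in (15), in units of $10^{-4}$ and rounded down. Each of the first four rows is the integral of the stated function against $\rho(\xi)$ over $(i-1)/2<|\xi|<i/2$. The last row is the sum over $j\le8-i$ in (15), and its entries total 11788.

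| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $m_i$: $1$ | 3829 | 2997 | 1836 | 881 | 330 | 97 | 22 |
| $n_i$: $1/\cosh b\xi$ | 3523 | 1805 | 581 | 136 | 24 | 3 | 0 |
| $v_i$: $b\xi/\sinh b\xi$ | 3717 | 2458 | 1104 | 350 | 80 | 13 | 1 |
| $w_i$: $b\lvert\xi\rvert$ | 1406 | 3302 | 3373 | 2265 | 1093 | 392 | 106 |
| Sum over $j$ | 3831 | 3260 | 2380 | 1421 | 650 | 209 | 37 |
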